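\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\MD}{\mathbb M^{n\times n}_D}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\title[The Hencky model on Lipschitz domains]{Relaxation of the Hencky model on Lipschitz domains with an arbitrary Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
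\subjclass[2020]{49J45 (74C05, 74G65)}
\keywords{Hencky plasticity, relaxation, bounded deformation, Lipschitz domains, Lavrentiev phenomenon.}

\begin{document}

\begin{abstract}
We determine the relaxation of the Hencky model of perfect plasticity on every bounded Lipschitz domain of $\R^n$, with the displacement prescribed on an arbitrary Borel subset of the boundary. Recovery sequences can be taken in $W^{1,1}$. They can be taken smooth, up to the boundary datum, if the relative boundary of the Dirichlet set has Hausdorff dimension less than $n-1$. A planar example shows that a Lavrentiev gap may occur if this relative boundary is merely negligible.
\end{abstract}

\maketitle

\section{Introduction}

Consider a perfectly plastic body occupying a bounded domain $\Omega\subset\R^n$, $n\ge2$, whose displacement $u$ is required to agree with a given $w\in W^{1,2}(\R^n;\R^n)$ on a set $\Gamma_0\subset\partial\Omega$. The strain $Eu$, which is the symmetric part of $Du$, is the sum of an elastic part $e$ and a trace-free plastic part $p$. One step of the time-discrete scheme for quasistatic evolution \cite{DDM} consists in minimising
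\begin{equation}\label{strong}
\int_\Omega Q(e)\,dx+\int_\Omega H(p-p_0)\,dx
\quad\text{under}\quad Eu=e+p,\quad \tr p=0,\quad u=w\text{ on }\Gamma_0 .
\end{equation}
The elastic energy $Q$ is quadratic, the dissipation $H$ is convex with linear growth, and $p_0$ is the plastic strain at the previous step. The Hencky model is the case $p_0=0$.

Plastic strains may concentrate along minimising sequences. One therefore works with a weak formulation, in which $u\in BD(\Omega)$, $p$ is a measure, and the Dirichlet condition is replaced by
\begin{equation}\label{weakbc}
p=(w-u)\odot\nu\,\HH^{n-1}\quad\text{on }\Gamma_0,
\end{equation}
where $\nu$ is the outer normal. Since $\tr p=0$, the body may slip along $\Gamma_0$, but only tangentially.

For the von Mises criterion, Anzellotti and Giaquinta \cite{AG1,AG2} and Temam \cite{T} studied the weak formulation and showed that it has the same infimum as \eqref{strong}. Mora \cite{Mo} proved that, for $p_0=0$, it is the relaxation of \eqref{strong} in two cases: when $\partial\Omega$ is of class $C^{2,1}$ and $\Gamma_0$ is open, and when $\partial\Omega$ is Lipschitz and $\Gamma_0=\partial\Omega$. These hypotheses exclude, for instance, a cube clamped on one face. We know of no later result that removes them. The recent paper \cite{FG2} refers to \cite{Mo} for this question and treats heterogeneous materials in the scalar setting, where the constraint $\tr p=0$ is absent.

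We prove that the relaxation result holds \emph{for every Lipschitz domain, every Borel set $\Gamma_0\subset\partial\Omega$, and every $p_0\in L^1$} (Theorem~\ref{thm:relax}). The upper bound follows from a density result, Theorem~\ref{thm:density}, whose approximating displacements belong to $W^{1,1}$ and not only to $LD$.

We also study when more regular approximations exist. Let $\Sigma$ be the boundary of $\Gamma_0$ relative to $\partial\Omega$. If $\Sigma$ has Hausdorff dimension less than $n-1$, then smooth perturbations of $w$ that vanish near $\overline\Gamma_0$ are enough (Theorem~\ref{thm:smooth}). The case $\Gamma_0=\partial\Omega$ is the second density theorem of \cite{Mo}. The hypothesis cannot be weakened to $\HH^{n-1}(\Sigma)=0$. Indeed, in Theorem~\ref{thm:gap} we find a rectangle and an open set $\Gamma_0$ with $\HH^1(\Sigma)=0$ for which the infimum increases if $u$ is restricted to $\bigcup_{s>1}W^{1,s}$. Possible concentration on $\Sigma$ is a known difficulty for the stress--strain duality of Kohn and Temam \cite{KT}; see \cite{FG1,BL}.

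The main task is to remove the slip on $\Gamma_0$ at the optimal cost, without losing control of $\Div u$. In \cite{Mo} this is done, following Anzellotti and Giaquinta, with a field tangent to the level sets of the distance from $\partial\Omega$, which requires a smooth boundary. We use the Hahn--Banach theorem instead. It reduces the problem to making $\int\pi\Div v$ small for one pressure $\pi$ at a time. Such a pressure need not have boundary values. However, its averages near $\partial\Omega$ stay within a bounded distance of a martingale with bounded increments. At almost every boundary point they are therefore bounded along a sequence of scales, and we cut off the displacement at those scales.

When $\Gamma_0$ is not open the lower bound also needs a new argument, because one cannot extend $u$ by $w$ across $\Gamma_0$. We obtain it from a truncation lemma in $BD$.

From \cite{Mo} we take the idea of approximating the divergence first in $L^{n/(n-1)}$ and correcting it afterwards by Bogovskii's theorem. Lemma~\ref{lem:transl} is the translation argument used in \cite{Mo,FG1}. The use of martingales is modelled on the theory of Bloch functions \cite{Ma}. Whitney coverings are used for divergence constraints in $L^1$-based spaces in \cite{GS}. Our counterexample rests on a singular measure constructed by Kahane \cite{Ka}.

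\section{Mathematical Preliminaries}

Throughout, $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. We assume it connected, since its finitely many components can be treated separately. We set
$$q:=\frac n{n-1},\qquad d(x):=\operatorname{dist}(x,\partial\Omega).$$
The conjugate exponent of $q$ is $n$. The mean of $f$ on a set $B$ is $f_B$. We write $\Mn$ for the symmetric matrices, $\MD$ for the trace-free ones, $a\odot b$ for the symmetric part of $a\otimes b$, and $\mathbf e_1,\dots,\mathbf e_n$ for the canonical basis. Identities on $\partial\Omega$ concern traces and hold $\HH^{n-1}$-a.e.
\medskip

\noindent{\bf Charts and dyadic cubes.}
A chart consists, in suitable orthonormal coordinates, of a half-open cube $P_0\subset\R^{n-1}$ of side $\ell_0$ and a map $\Psi(x',t)=(x',f(x')+t)$, with $f$ Lipschitz on $\R^{n-1}$. We require that, for $x'\in3P_0$ and $|t|<2\ell_0$, the point $\Psi(x',t)$ lies in $\Omega$, on $\partial\Omega$, or outside $\overline\Omega$ according as $t>0$, $t=0$, or $t<0$. The map $\Psi$ is bi-Lipschitz and preserves volume. Finitely many sets $\Psi(\operatorname{int}P_0\times\{0\})$ cover $\partial\Omega$.

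A half-open dyadic subcube $P$ of $P_0$ has generation $j_P$, side $\ell_P=2^{-j_P}\ell_0$, measure $|P|=\ell_P^{n-1}$, and parent $\hat P$. The cube of generation $j$ containing $x'$ is $P_j(x')$.
\medskip

\noindent{\bf Whitney balls.}
We fix a locally finite family of balls $B_i=B(x_i,r_i)$ in $\Omega$, with $r_i=d(x_i)/2$ and bounded overlap, and functions $0\le\psi_i\in C_c^\infty(\frac12B_i)$ with $\sum_i\psi_i=1$ in $\Omega$ and $|\nabla\psi_i|\le C/r_i$. We write $i\sim j$ if $\frac12B_i$ meets $\frac12B_j$. In this case $r_i$ and $r_j$ are comparable and $B_i\cap B_j$ contains a ball of radius $r_i/C$. Each index has a bounded number of neighbours. For any constants $a_i$,
\begin{equation}\label{pou}
\nabla\sum_ia_i\psi_i=\sum_{i\sim j}(a_i-a_j)\psi_j\nabla\psi_i .
\end{equation}

\noindent{\bf Measures.}
We denote by $\mu^a$ and $\mu^s$ the absolutely continuous and singular parts of a bounded measure $\mu$. For $h$ continuous and positively one-homogeneous we set $h(\mu):=h(d\mu/d|\mu|)|\mu|$. We use the two theorems of Reshetnyak \cite[Theorems~2.38 and~2.39]{AFP} in the following form.
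\begin{itemize}
\item[(R1)] If $h\ge0$ is convex, $h(\mu_k)\le\lambda_k$, and $\mu_k\wto\mu$, $\lambda_k\wto\lambda$ weakly$^*$ in an open set, then $h(\mu)\le\lambda$ in that set.
\item[(R2)] If $\mu_k\wto\mu$ weakly$^*$ in $M_b(\overline\Omega)$ and $\limsup_k|\mu_k|(\overline\Omega)\le|\mu|(\overline\Omega)$, then $h(\mu_k)(\overline\Omega)\to h(\mu)(\overline\Omega)$.
\end{itemize}
We also recall \cite[Section~2.4.3]{EG} that for $g\in L^1(\R^n)$
\begin{equation}\label{dens}
\lim_{r\to0}r^{1-n}\int_{B(x,r)}|g|\,dy=0\quad\text{for $\HH^{n-1}$-a.e. }x.
\end{equation}

\noindent{\bf Functions with bounded deformation.}
A field $u\in L^1(\Omega;\R^n)$ belongs to $BD(\Omega)$ if $Eu=E^au+E^su$ is a bounded measure, and to $LD(\Omega)$ if moreover $E^su=0$. The norm is $\|u\|_{BD}:=\|u\|_{L^1}+|Eu|(\Omega)$. For the following facts see \cite{T,Ba}. The embedding into $L^q(\Omega;\R^n)$ and the trace operator into $L^1(\partial\Omega;\R^n)$ are norm continuous. The extension by zero satisfies
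\begin{equation}\label{green}
E(\chi_\Omega u)=Eu\mres\Omega-u\odot\nu\,\HH^{n-1}\mres\partial\Omega\quad\text{in }\R^n,
\end{equation}
and the trace is characterised by
\begin{equation}\label{leb}
\lim_{r\to0}r^{-n}\int_{\Omega\cap B(x,r)}|u-u(x)|\,dy=0\quad\text{for $\HH^{n-1}$-a.e. }x\in\partial\Omega .
\end{equation}
On a ball $B\subset\Omega$ of radius $r$ we have, for a suitable infinitesimal rigid motion $R$,
\begin{equation}\label{korn}
\|u\|_{L^q(B)}\le C|Eu|(B)+Cr^{-1}\|u\|_{L^1(B)},\qquad \|u-R\|_{L^1(B)}\le Cr|Eu|(B).
\end{equation}
If $u\in W^{1,1}(\Omega;\R^n)$, then \eqref{leb} also holds with $|u-u(x)|^q$ as integrand. To see this, extend $u$ to $W^{1,1}(\R^n;\R^n)$ and combine the Sobolev--Poincar\'e inequality with \eqref{dens} for $g=|Du|$.
\medskip

\noindent{\bf The divergence equation.}
By Bogovskii's theorem \cite{Bo,BS} there is a linear right inverse of the divergence which, for every $1<s<\infty$, is bounded from the functions of zero mean in $L^s(\Omega)$ into $W^{1,s}_0(\Omega;\R^n)$. On balls and cubes, by scaling, the solution $b$ of $\Div b=g$ satisfies $\|Db\|_{L^s}\le C(n,s)\|g\|_{L^s}$.

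We shall work in the Banach space
$$X:=\{v\in W^{1,1}(\Omega;\R^n):\ \Div v\in L^q(\Omega)\},$$
with norm $\|v\|_{W^{1,1}}+\|\Div v\|_{L^q}$. Since $W^{1,1}\subset L^q$, it is stable under multiplication by Lipschitz functions.
\medskip

\noindent{\bf Bounded mean oscillation.}
By Jones' theorem \cite{J}, a function whose mean oscillation is bounded over all cubes contained in a Lipschitz domain extends to a function $\pi\in BMO(\R^n)$. The John--Nirenberg inequality gives, for $s<\infty$ and all balls $B$ of radius $r$ in a fixed bounded set,
\begin{equation}\label{JN}
\|\pi-\pi_B\|_{L^s(B)}\le C|B|^{1/s},\qquad \|\pi\|_{L^s(B)}\le C(1+|\log r|)|B|^{1/s}.
\end{equation}

\section{Two Density Results}

From now on $\Gamma_0\subset\partial\Omega$ is a Borel set and $w\in W^{1,2}(\R^n;\R^n)$.

\begin{definition}
The class $\mathcal A(w,\Gamma_0)$ consists of the triplets $(u,e,p)\in BD(\Omega)\times L^2(\Omega;\Mn)\times M_b(\overline\Omega;\MD)$ with
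$$Eu=e+p\ \text{ in }\Omega,\qquad p\mres\partial\Omega=(w-u)\odot\nu\,\HH^{n-1}\mres\Gamma_0 .$$
The subclass $\mathcal A_{reg}(w,\Gamma_0)$ consists of those for which $u\in LD(\Omega)$ and $u=w$ on $\Gamma_0$.
\end{definition}

Since $p$ is trace-free, each such triplet satisfies
\begin{equation}\label{constr}
\Div u=\tr e\ \text{ in }\Omega,\qquad (w-u)\cdot\nu=0\ \text{ on }\Gamma_0 .
\end{equation}
Conversely, a pair $(u,e)\in BD(\Omega)\times L^2(\Omega;\Mn)$ satisfying \eqref{constr} determines a unique triplet in $\mathcal A(w,\Gamma_0)$.

\begin{theorem}\label{thm:density}
Let $\Omega$ be a bounded Lipschitz domain, let $\Gamma_0\subset\partial\Omega$ be a Borel set, and let $(u,e,p)\in\mathcal A(w,\Gamma_0)$. There exist $(u_k,e_k,p_k)\in\mathcal A_{reg}(w,\Gamma_0)$, with $u_k\in W^{1,1}(\Omega;\R^n)$, such that
\begin{gather}
u_k\to u\ \text{ in }L^q(\Omega;\R^n)\text{ and in }L^1(\partial\Omega\setminus\Gamma_0;\R^n),\qquad e_k\to e\ \text{ in }L^2(\Omega;\Mn),\label{c1}\\
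p_k\wto p\ \text{ weakly$^*$ in }M_b(\overline\Omega;\MD),\qquad \int_\Omega|p_k-p^a|\,dx\to|p^s|(\overline\Omega).\label{c2}
\end{gather}
\end{theorem}

We begin with three lemmas that reduce the problem to displacements in $X$. For $u\in BD(\Omega)$ put
$$o_i:=\frac1{r_i}\int_{B_i}|u-u_{B_i}|\,dx .$$
Comparing means on $B_i\cap B_j$, we find
\begin{equation}\label{neigh}
|u_{B_i}-u_{B_j}|+\big||u|_{B_i}-|u|_{B_j}\big|\le Cr_i^{1-n}(o_i+o_j)\quad\text{for }i\sim j.
\end{equation}

\begin{lemma}\label{lem:osc}
For every $u\in BD(\Omega)$ we have $\sum_io_i\le C\|u\|_{BD}$.
\end{lemma}

\begin{proof}
Let $R_i$ be the rigid motion given by \eqref{korn} on $B_i$, and let $A_i:=DR_i$. Then $o_i\le C|Eu|(B_i)+Cr_i^n|A_i|$. For $i\sim j$,
\begin{equation}\label{rot}
r_i^n|A_i-A_j|\le Cr_i^{-1}\|R_i-R_j\|_{L^1(B_i\cap B_j)}\le C|Eu|(B_i\cup B_j).
\end{equation}
Set $A:=\sum_i\psi_iA_i$. By \eqref{pou} and \eqref{rot},
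$$\int_\Omega d\,|\nabla A|\,dx\le C|Eu|(\Omega),\qquad \sum_ir_i^n|A_i|\le C\int_\Omega|A|\,dx+C|Eu|(\Omega).$$
Apply the inequality $\int_0^a|g|\,dt\le a|g(a)|+\int_0^at|g'|\,dt$ on the vertical segments over $P_0$ in each chart, where $t\le Cd$, and average over $a\in(\ell_0/2,\ell_0)$. This gives
$$\int_\Omega|A|\,dx\le C\int_\Omega d\,|\nabla A|\,dx+C\int_K|A|\,dx$$
for a fixed compact set $K\subset\Omega$. Only finitely many $B_i$ meet $K$, and $r_i^{n+1}|A_i|\le C\|R_i\|_{L^1(B_i)}\le C\|u\|_{BD}$. So the last integral is at most $C\|u\|_{BD}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lift}
If $u\in BD(\Omega)$ and $\Div u\in L^q(\Omega)$, there exists $z\in X$ with $z=u$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $y_i:=\psi_i(u-u_{B_i})$. These fields have compact support and $\|y_i\|_{BD}\le C(|Eu|(B_i)+o_i)$. By Lemma~\ref{lem:osc}, $\sum_iy_i$ converges in norm and has zero trace. Hence
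$$z_0:=u-\sum_iy_i=\sum_i\psi_iu_{B_i}$$
has the same trace as $u$. It belongs to $W^{1,1}$ by \eqref{pou}, \eqref{neigh}, and Lemma~\ref{lem:osc}.

The function $\Div y_i$ lies in $L^q(B_i)$ and has zero mean. Let $b_i\in W^{1,q}_0(B_i;\R^n)$ be the Bogovskii solution of $\Div b_i=\Div y_i$. By H\"older's inequality and \eqref{korn},
$$\|Db_i\|_{L^1}\le Cr_i\|\Div y_i\|_{L^q}\le C\big(r_i\|\Div u\|_{L^q(B_i)}+|Eu|(B_i)+o_i\big).$$
The right-hand side is summable, because $\sum_ir_i^n$ and $\sum_i\|\Div u\|_{L^q(B_i)}^q$ are finite. Thus $\sum_ib_i$ converges in $W^{1,1}_0(\Omega;\R^n)$. The field $z:=z_0+\sum_ib_i$ has the required trace, and $\Div z=\Div u$.
\end{proof}

\begin{lemma}\label{lem:transl}
Let $F\subset\partial\Omega$ be closed. Let $y\in BD(\Omega)$ satisfy $\Div y\in L^q(\Omega)$ and $y=0$ on a relatively open set $V\subset\partial\Omega$ containing $F$. There exist $y_k\in C_c^\infty(\R^n\setminus F;\R^n)$ such that $y_k\to y$ and $\Div y_k\to\Div y$ in $L^q(\Omega)$, and
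$$\limsup_{k\to\infty}\int_\Omega|Ey_k-E^ay|\,dx\le|E^sy|(\Omega).$$
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by coordinate cylinders $U_1,\dots,U_m$, each satisfying either $U_j\cap\partial\Omega\subset V$ or $U_j\cap F=\emptyset$. Let $U_0:=\Omega$, and choose $0\le\varphi_j\in C_c^\infty(U_j)$ with $\sum_j\varphi_j=1$ on $\overline\Omega$. For $j\ge1$ translate $\chi_\Omega\varphi_jy$ by $1/k$ along the axis of $U_j$, inwards in the first case and outwards otherwise. Do not translate the term $j=0$. Mollify each term at scale $1/k^2$, and let $y_k$ be the sum. For large $k$ its support does not meet $F$.

The boundary term in \eqref{green} for $\varphi_jy$ does not contribute to $Ey_k$ in $\Omega$: it is either zero or has been moved away from $\overline\Omega$. Hence, in $\Omega$, $Ey_k$ is the sum of the translated and mollified measures
$$\chi_\Omega(\varphi_jE^ay+y\odot\nabla\varphi_j)+\varphi_jE^sy .$$
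The sum of the contributions of the first terms tends to $E^ay$ in $L^1$. The contributions of the second terms have total mass at most $|E^sy|(\Omega)$. The convergences in $L^q$ follow in the same way, since $\varphi_jy$ and $\Div(\varphi_jy)$ belong to $L^q(\Omega)$.
\end{proof}

We turn to the duality argument.

\begin{definition}
A function $\pi\in L^n(\Omega)$ is a \emph{pressure} if there is $\Lambda\geq0$ such that
\begin{equation}\label{press}
\Big|\int_\Omega\pi\Div W\,dx\Big|\le\Lambda\|DW\|_{L^1}\quad\text{for every }W\in C_c^\infty(\Omega;\R^n).
\end{equation}
\end{definition}

By density, \eqref{press} extends to $W\in W^{1,q}_0(\Omega;\R^n)$. The model case is the spherical part of a divergence-free stress with bounded deviator.

\begin{lemma}\label{lem:HB}
Let $\mathcal C\subset X$ be a convex set with the following properties:
\begin{itemize}
\item[(a)] for every $v\in\mathcal C$ there is $\rho>0$ such that $v+W\in\mathcal C$ whenever $W\in C_c^\infty(\Omega;\R^n)$ and $\|DW\|_{L^1}\le\rho$;
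\item[(b)] for every pressure $\pi$ there is $v\in\mathcal C$ with $\int_\Omega\pi\Div v\,dx<1$.
\end{itemize}
Then $\inf_{v\in\mathcal C}\|\Div v\|_{L^q}=0$.
\end{lemma}

\begin{proof}
By (b) with $\pi=0$, the set $\mathcal C$ contains some $v_0$. If the infimum is positive, the Hahn--Banach theorem gives $\pi\in L^n(\Omega)$ with $\int\pi\Div v\ge1$ for all $v\in\mathcal C$. Taking $v=v_0\pm W$, we get $|\int\pi\Div W|\le\int\pi\Div v_0$ whenever $\|DW\|_{L^1}\le\rho$. So $\pi$ is a pressure, which contradicts (b).
\end{proof}

\begin{lemma}\label{lem:press}
Every pressure has an extension $\pi\in BMO(\R^n)$, and
\begin{equation}\label{recur}
\liminf_{r\to0}|\pi_{B(x,r)}|<\infty\quad\text{for $\HH^{n-1}$-a.e. }x\in\partial\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $T\subset\Omega$ be an open cube and let $g:=\operatorname{sign}(\pi-\pi_T)$. Let $W\in W_0^{1,q}(T;\R^n)$ be the Bogovskii solution of $\Div W=g-g_T$. Then
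$$\int_T|\pi-\pi_T|\,dx=\int_T\pi\Div W\,dx\le\Lambda|T|^{1/n}\|DW\|_{L^q}\le C\Lambda|T|.$$
Jones' theorem provides the extension.

Fix a chart. For a dyadic cube $P$ and $0<s\le\ell_P$, let $m_P(s)$ be the mean of $\pi\circ\Psi$ on $P\times(0,s)$. Given $\phi\in C_c^\infty(\operatorname{int}P)$, define $W$ on $\Psi(P\times(0,\ell_P))$ by
$$W(\Psi(x',t)):=\phi(x')g(t)\mathbf e_n,\qquad g(t):=\min\{t/s,1\}-t/\ell_P,$$
and set $W:=0$ elsewhere. This field is Lipschitz and has zero trace. Moreover,
$$(\Div W)\circ\Psi=\phi g',\qquad \|DW\|_{L^1}\le\ell_P\|\nabla\phi\|_{L^1}+C\|\phi\|_{L^1},$$
because $0\le g\le1$ and $\int_0^{\ell_P}|g'|\le2$. Let $\phi\to\chi_P$ a.e., with $0\le\phi\le1$ and $\ell_P\|\nabla\phi\|_{L^1}\le C|P|$. From \eqref{press} we obtain
\begin{equation}\label{flux}
|m_P(s)-m_P(\ell_P)|\le C\Lambda\quad\text{for }0<s\le\ell_P .
\end{equation}

By a diagonal argument there is a sequence $s_k\to0$ such that $M_P:=\lim_km_P(s_k)$ exists for every $P$. The number $M_P$ is the mean of the corresponding numbers for the children of $P$. Therefore $M_j(x'):=M_{P_j(x')}$ is a martingale on $P_0$.

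If $x'\in P$ and $x=\Psi(x',0)$, each of the sets $\Psi(P\times(0,\ell_P))$ and $B(x,\ell_P)$ fills a fixed fraction of a ball $B(x,C\ell_P)$. By \eqref{flux} and the $BMO$ bound,
\begin{equation}\label{compare}
|M_j(x')-\pi_{B(x,2^{-j}\ell_0)}|\le C
\end{equation}
for all $j$ and $x'$. In particular, the martingale has uniformly bounded increments. At almost every point, such a martingale either has a finite limit or satisfies $\limsup_jM_j=+\infty$ and $\liminf_jM_j=-\infty$ \cite[Theorem~4.3.1]{Du}. In the second case it changes sign infinitely often, with bounded steps. In both cases $\liminf_j|M_j|<\infty$, and \eqref{compare} gives \eqref{recur}.
\end{proof}

The next theorem takes the place of the construction of Anzellotti and Giaquinta.

\begin{theorem}\label{thm:layer}
Let $u\in X$ satisfy $u\cdot\nu=0$ on $\Gamma_0$. For every $\e>0$ there exists $v\in X$ such that $v=u$ on $\Gamma_0$ and
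$$\|v\|_{L^q}+\|\Div v\|_{L^q}+\|v\|_{L^1(\partial\Omega\setminus\Gamma_0)}\le\e,\qquad \|Dv\|_{L^1}\le\int_{\Gamma_0}|u|\,d\HH^{n-1}+\e .$$
\end{theorem}

\begin{proof}
We first work near one point, then obtain the boundary condition approximately, and finally iterate.
\medskip

\noindent{\it Step 1.} Fix a pressure $\pi$ and $\delta\in(0,1)$. Let $\omega$ be the volume of the unit ball of $\R^{n-1}$. Choose smooth nonincreasing functions $\phi,\theta:[0,\infty)\to[0,1]$ such that $\phi=1$ on $[0,1-\delta]$, $\phi(1-\delta/2)=0$, $\theta=1$ on $[0,1/2]$, and $\theta(1)=0$. Set $\zeta(y):=\phi(|y'|)\theta(|y_n|/h)$. We fix $h>0$ so small that $\zeta\in C_c^\infty(B(0,1))$ and
\begin{equation}\label{zeta}
\|\nabla_{y'}\zeta\|_{L^q}\le\delta,\qquad \int_{\{y_n<0\}}|\nabla\zeta|\,dy\le\omega+\delta .
\end{equation}

Let $\mu:=(1+|u|)\HH^{n-1}\mres\partial\Omega$. For $\HH^{n-1}$-a.e.\ $x\in\Gamma_0$ the following properties hold, with $\tau:=u(x)$ and $B:=\overline B(x,r)$:
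\begin{itemize}
\item $\partial\Omega$ is differentiable at $x$, and $\tau\cdot\nu(x)=0$;
\item $r^{1-n}\mu(B)\to\omega(1+|\tau|)$, and both $r^{1-n}\int_{\partial\Omega\cap B}|u|$ and $r^{1-n}\int_{\Gamma_0\cap B}|u|$ tend to $\omega|\tau|$, as $r\to0$;
\item \eqref{leb} holds with exponent $q$, and \eqref{dens} holds for $g=\chi_\Omega(|Du|+|\pi\Div u|)$;
\item \eqref{recur} holds.
\end{itemize}
Fix such a point and choose coordinates with $\nu(x)=\mathbf e_n$. Then
$$u_r:=(\chi_\Omega u)(x+r\,\cdot)\to\tau\chi_{\{y_n<0\}}\quad\text{in }L^q(B(0,1);\R^n).$$
Define $v_B:=\zeta((\cdot-x)/r)\,u\in X$. We have $\|v_B\|_{L^q}^q=O(r^n)$ and, by \eqref{zeta},
$$r^{1-n}\|Dv_B\|_{L^1}\le\int|u_r||\nabla\zeta|\,dy+o(1)\le(\omega+\delta)|\tau|+o(1).$$
For small $r$, differentiability at $x$ implies that $v_B=u$ on $\partial\Omega\cap B(x,(1-\delta)r)$. Hence
$$r^{1-n}\int_{\partial\Omega\cap B}|v_B-\chi_{\Gamma_0}u|\,d\HH^{n-1}\le(n-1)\omega\delta|\tau|+o(1).$$
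Finally, write $\pi=(\pi-\pi_B)+\pi_B$ and use \eqref{JN} with $s=n$ to get
$$r^{1-n}\Big|\int_\Omega\pi\Div v_B\,dy\Big|\le C\|u_r\cdot\nabla\zeta\|_{L^q}+|\pi_B|\Big|\int u_r\cdot\nabla\zeta\,dy\Big|+o(1).$$
Since $\tau_n=0$, the first term on the right is at most $C\delta|\tau|+o(1)$. For the same reason the last integral tends to $\int_{\{y_n<0\}}\tau\cdot\nabla\zeta\,dy=0$. By \eqref{recur}, $\pi_B$ is bounded along a sequence of radii tending to zero.

Thus there are arbitrarily small closed balls $B$ centred at $x$ such that
\begin{gather}
\|Dv_B\|_{L^1}\le\int_{\Gamma_0\cap B}|u|\,d\HH^{n-1}+C\delta\mu(B),\label{b1}\\
\|v_B\|_{L^q}^q+\int_{\partial\Omega\cap B}|v_B-\chi_{\Gamma_0}u|\,d\HH^{n-1}+\Big|\int_\Omega\pi\Div v_B\,dy\Big|\le C\delta\mu(B).\label{b2}
\end{gather}
The constant depends only on $n$ and $\pi$.
\medskip

\noindent{\it Step 2.} Let $\mathcal C(u,\e)$ be the set of all $v\in X$ such that $v\cdot\nu=0$ on $\Gamma_0$ and
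$$\|v\|_{L^q}+\|v-\chi_{\Gamma_0}u\|_{L^1(\partial\Omega)}<\e,\qquad \|Dv\|_{L^1}<\int_{\Gamma_0}|u|\,d\HH^{n-1}+\e .$$
This set is convex, and it satisfies (a) of Lemma~\ref{lem:HB} by the Sobolev inequality.

To check (b), fix a pressure $\pi$. By the Vitali--Besicovitch theorem \cite[Theorem~2.19]{AFP} there are finitely many disjoint balls as in Step~1 that cover $\Gamma_0$ up to a set of $\mu$-measure less than $\delta$. Let $v$ be the sum of the corresponding fields $v_B$. It is the product of $u$ and a smooth scalar function, so $v\cdot\nu=0$ on $\Gamma_0$. Summing \eqref{b1} and \eqref{b2}, we see that $v\in\mathcal C(u,\e)$ and $\int\pi\Div v<1$, provided $\delta$ is small enough.

By Lemma~\ref{lem:HB}, $\mathcal C(u,\e)$ contains a field $v$ with $\|\Div v\|_{L^q}<\e$.
\medskip

\noindent{\it Step 3.} Choose $\e_j>0$ with $\sum_{j\ge0}\e_j=\e/2$, and set $u_0:=u$. Given $u_j\in X$ with $u_j\cdot\nu=0$ on $\Gamma_0$, take $v_j\in\mathcal C(u_j,\e_j)$ with $\|\Div v_j\|_{L^q}<\e_j$, and set $u_{j+1}:=u_j-v_j$. Then $u_{j+1}\cdot\nu=0$ on $\Gamma_0$ and $\int_{\Gamma_0}|u_{j+1}|<\e_j$. Consequently $\|Dv_j\|_{L^1}<\e_{j-1}+\e_j$ for $j\ge1$. The series $v:=\sum_jv_j$ converges in $X$ and satisfies the stated bounds. Since $u_j\to0$ in $L^1(\Gamma_0;\R^n)$, we have $v=u$ on $\Gamma_0$.
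\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Subtracting $(w,Ew,0)$, we reduce to $w=0$. Since $q\le2$, Lemma~\ref{lem:lift} gives $z\in X$ with the same trace as $u$. Let $y_k$ be given by Lemma~\ref{lem:transl} for $y=u-z$ and $F=\partial\Omega$. By \eqref{constr} we may apply Theorem~\ref{thm:layer} to $z$ with $\e=1/k$; call the resulting field $v_k$.

We have $v_k\to0$ in $L^q(\Omega)$ and $v_k\to\chi_{\Gamma_0}u$ in $L^1(\partial\Omega)$. By the Gauss--Green formula, $Dv_k\wto u\otimes\nu\,\HH^{n-1}\mres\Gamma_0$ weakly$^*$ in $M_b(\overline\Omega)$. The limit has mass $\int_{\Gamma_0}|u|$, so (R2) gives
$$\|Ev_k\|_{L^1}\to\int_{\Gamma_0}|u\odot\nu|\,d\HH^{n-1}=|p|(\partial\Omega).$$
Set $z_k:=z+y_k-v_k\in X$. Then $z_k=0$ on $\Gamma_0$ and $z_k\to u$ in $L^1(\partial\Omega\setminus\Gamma_0)$. Moreover, $z_k\to u$ and $\Div z_k\to\Div u$ in $L^q(\Omega)$, and
\begin{equation}\label{zk}
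\limsup_{k\to\infty}\|Ez_k-E^au\|_{L^1}\le|E^su|(\Omega)+|p|(\partial\Omega)=|p^s|(\overline\Omega).
\end{equation}

Let $c_k$ be the mean of $\Div z_k-\Div u$ on $\Omega$, and let $b_k\in W_0^{1,q}(\Omega;\R^n)$ be the Bogovskii solution of
\begin{equation}\label{corr}
\Div b_k=\Div u+c_k-\Div z_k .
\end{equation}
Then $c_k\to0$ and $b_k\to0$ in $W^{1,q}$. Define
$$u_k:=z_k+b_k,\qquad e_k:=e+\frac{c_k}nI,\qquad p_k:=Eu_k-e_k .$$
By \eqref{corr}, $\tr p_k=0$. So these triplets lie in $\mathcal A_{reg}(0,\Gamma_0)$, and they satisfy \eqref{c1}. Since $p^a=E^au-e$, estimate \eqref{zk} gives $\limsup_k\|p_k-p^a\|_{L^1}\le|p^s|(\overline\Omega)$. In particular, $p_k$ is bounded in $L^1$. Passing to the limit in \eqref{green} by means of \eqref{c1}, we obtain $p_k\wto p$ weakly$^*$ in $M_b(\overline\Omega;\MD)$. Lower semicontinuity of the mass completes the proof of \eqref{c2}.
\end{proof}

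Our second density result gives approximations that are smooth up to the boundary.

\begin{theorem}\label{thm:smooth}
Assume in addition that the boundary $\Sigma$ of $\Gamma_0$ relative to $\partial\Omega$ has Hausdorff dimension less than $n-1$. Then the triplets in Theorem~\ref{thm:density} can be chosen so that $u_k-w$, $e_k-Ew$, and $p_k$ are restrictions to $\Omega$ of functions of class $C_c^\infty(\R^n\setminus\overline\Gamma_0)$.
\end{theorem}

The proof requires a cut-off around $\Sigma$ adapted to a displacement and a pressure, both possibly unbounded.

\begin{lemma}\label{lem:cut}
Let $\Sigma\subset\partial\Omega$ be compact, with Hausdorff dimension less than $n-1$. Let $z\in W^{1,1}(\Omega;\R^n)$, $\pi\in BMO(\R^n)$, and $\delta>0$. There is a Lipschitz function $\varphi:\R^n\to[0,1]$, equal to $1$ near $\Sigma$ and to $0$ on $\{d\ge\delta\}$, such that
$$\int_\Omega(1+|\pi|)|z||\nabla\varphi|\,dx\le\delta .$$
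\end{lemma}

\begin{proof}
By taking the maximum of finitely many functions, we may assume that $\Sigma=\Psi(N\times\{0\})$ in one chart, with $N\subset\operatorname{int}P_0$ compact. Set $U:=|z|\circ\Psi$ and $s:=2n/(2n-1)$. For each dyadic cube $P$ define
$$T_P:=3P\times(0,\ell_P),\qquad V_P:=1+\big((U^s)_{T_P}\big)^{1/s},\qquad c(P):=j_P|P|V_P .$$
Since $T_P\subset T_{\hat P}$, we have $V_P\le CV_{\hat P}$.
\medskip

\noindent{\it Step 1.} We claim that
\begin{equation}\label{var}
\sum_{P\ne P_0}|P|\,|V_P-V_{\hat P}|<\infty .
\end{equation}
We use the scale-invariant inequality
\begin{equation}\label{wp}
\inf_{a\in\R}\|U-a\|_{L^s(T_P)}\le C\int_{T_P}t^{1/2}|\nabla U|\,dx'dt .
\end{equation}
To prove it, take $\ell_P=1$, let $a$ be the mean of $U$ on $T_P\cap\{t>1/2\}$, and put $g:=U-a$. The Poincar\'e inequality on that set and integration in $t$ bound $\|t^{-1/2}g\|_{L^1}$ by the right-hand side of \eqref{wp}. The Sobolev inequality then gives the same bound for $\|t^{1/2}g\|_{L^q}$. Since $2/s=1+1/q$, H\"older's inequality yields $\|g\|_{L^s}^2\le\|t^{-1/2}g\|_{L^1}\|t^{1/2}g\|_{L^q}$, and \eqref{wp} follows.

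Applying \eqref{wp} on $T_{\hat P}$, we get
$$|P|\,|V_P-V_{\hat P}|\le C\int_{T_{\hat P}}(t/\ell_{\hat P})^{1/2}|\nabla U|\,dx'dt .$$
A point $(x',t)$ belongs to at most $3^{n-1}$ boxes of each generation, and only to boxes of height greater than $t$. Summing a geometric series gives \eqref{var}.
\medskip

\noindent{\it Step 2.} Given $\gamma>0$, we cover $N$ by dyadic cubes $P\ne P_0$ with $\sum c(P)<2\gamma$. Define
$$S_{P_0}:=0,\qquad S_P:=S_{\hat P}+\frac1{j_P}\log^+\frac{V_P}{V_{\hat P}},\qquad \mathcal D_\lambda:=\{P\neq P_0:\ S_{\hat P}\le\lambda<S_P\}.$$
By \eqref{var} and $V_P\le CV_{\hat P}$,
$$\int_0^\infty\sum_{P\in\mathcal D_\lambda}c(P)\,d\lambda=\sum_{P\ne P_0}|P|V_P\log^+\frac{V_P}{V_{\hat P}}\le C\sum_{P\ne P_0}|P|\,|V_P-V_{\hat P}|<\infty .$$
So we can fix $\lambda>0$ with $\sum_{P\in\mathcal D_\lambda}c(P)<\gamma$.

Let $\alpha$ lie strictly between the dimension of $N$ and $n-1$. If $x'\in N$ is not covered by $\mathcal D_\lambda$, then $S_{P_j(x')}\le\lambda$ for every $j$. Kronecker's lemma then gives $j^{-1}\log V_{P_j(x')}\to0$. Hence $x'$ belongs to one of the sets
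$$N_m:=\{x'\in N:\ c(P_j(x'))\le(2^{-j}\ell_0)^\alpha\text{ for all }j\ge m\},\qquad m\ge1.$$
Since $\HH^\alpha(N_m)=0$, we can cover $N_m$ by dyadic cubes of generation at least $m$, each meeting $N_m$, with $\sum\ell_P^\alpha<2^{-m}\gamma$. These cubes satisfy $c(P)\le\ell_P^\alpha$. Together with $\mathcal D_\lambda$ they form the required cover.
\medskip

\noindent{\it Step 3.} For each cube $P$ of the cover choose a Lipschitz function $\varphi_P:\R^n\to[0,1]$ that equals $1$ on $\Psi(2P\times(-\ell_P/2,\ell_P/2))$, vanishes outside $\Psi(3P\times(-\ell_P,\ell_P))$, and satisfies $|\nabla\varphi_P|\le C/\ell_P$. By H\"older's inequality and \eqref{JN},
$$\int_\Omega(1+|\pi|)|z||\nabla\varphi_P|\,dx\le Cc(P).$$
The interiors of finitely many of the cubes $2P$ cover $N$. Let $\varphi$ be the maximum of the corresponding functions $\varphi_P$. Since $\ell_P^{n-1}\le c(P)<2\gamma$, it has all the required properties when $\gamma$ is small.
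\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Again let $w=0$. Consider $z\in X$ with $z=0$ on $\Gamma_0$, and let $\e>0$. Let $\mathcal C$ be the set of all $v\in X$ with $\|v\|_{W^{1,1}}<\e$ whose trace equals that of $z$ on some neighbourhood of $\overline\Gamma_0$ in $\partial\Omega$. This set is convex and satisfies (a) of Lemma~\ref{lem:HB}.

Given a pressure $\pi$, take $\varphi$ from Lemma~\ref{lem:cut}. Then $\varphi z=z$ near $\Sigma$ and on the relative interior of $\Gamma_0$, hence on a neighbourhood of $\overline\Gamma_0$ in $\partial\Omega$. Moreover,
$$\|\varphi z\|_{W^{1,1}}+\Big|\int_\Omega\pi\Div(\varphi z)\,dx\Big|\le\delta+\int_{\Omega\cap\{d<\delta\}}\big(|z|+|Dz|+|\pi\Div z|\big)\,dx ,$$
which tends to zero with $\delta$. So (b) holds, and there is $v\in\mathcal C$ with $\|\Div v\|_{L^q}<\e$. Now apply Lemma~\ref{lem:transl} to $z-v$ with $F=\overline\Gamma_0$. Since $\e$ is arbitrary, $z$ lies in the closure of $C_c^\infty(\R^n\setminus\overline\Gamma_0;\R^n)$ for the norm $\|\cdot\|_{BD}+\|\Div\cdot\|_{L^q}$.

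We may therefore take the fields $z_k$ in the proof of Theorem~\ref{thm:density} in $C_c^\infty(\R^n\setminus\overline\Gamma_0;\R^n)$, keeping \eqref{zk} and the convergences that precede it. The right-hand side of \eqref{corr} is now in $L^2$, so $b_k\in W^{1,2}_0(\Omega;\R^n)$. Choose $\hat b_k\in C_c^\infty(\Omega;\R^n)$ with $\|\hat b_k-b_k\|_{W^{1,2}}\le1/k$, and $\hat e_k\in C_c^\infty(\Omega;\MD)$ converging in $L^2$ to the trace-free part of $e$. Set
$$u_k:=z_k+\hat b_k,\qquad e_k:=\hat e_k+\frac1n(\Div u_k)I,\qquad p_k:=Eu_k-e_k .$$
Then $\Div u_k\to\Div u$ in $L^2$, and \eqref{c1}--\eqref{c2} follow as before.
\end{proof}

\section{The Relaxation Result}

Let $Q$ be a positive definite quadratic form on $\Mn$. Let $H:\MD\to[0,\infty)$ be convex and positively one-homogeneous, with $H(\xi)>0$ for $\xi\neq0$; thus $C^{-1}|\xi|\le H(\xi)\le C|\xi|$. Let $p_0\in L^1(\Omega;\MD)$.

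\begin{definition}
For $(u,e)\in BD(\Omega)\times L^2(\Omega;\Mn)$ we set
$$\mathcal F(u,e):=\int_\Omega Q(e)\,dx+\int_\Omega H(Eu-e-p_0)\,dx$$
if $u\in LD(\Omega)$, $\Div u=\tr e$, and $u=w$ on $\Gamma_0$. We set
$$\mathcal G(u,e):=\int_\Omega Q(e)\,dx+H(Eu-e-p_0)(\Omega)+\int_{\Gamma_0}H((w-u)\odot\nu)\,d\HH^{n-1}$$
if \eqref{constr} holds. In all other cases the functionals are $+\infty$.
\end{definition}

The condition $(w-u)\cdot\nu=0$ is needed for the boundary integral to be defined. It is left implicit in the corresponding statement of \cite{Mo}.

\begin{theorem}\label{thm:relax}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $\Gamma_0\subset\partial\Omega$ be any Borel set. Then $\mathcal G$ is the lower semicontinuous envelope of $\mathcal F$ for the product of the strong $L^1$ topology in $u$ and the weak $L^2$ topology in $e$.

The envelope does not change if $\mathcal F$ is restricted to $u\in W^{1,1}(\Omega;\R^n)$. Under the hypothesis of Theorem~\ref{thm:smooth}, it does not change if $\mathcal F$ is restricted to $u\in w+C_c^\infty(\R^n\setminus\overline\Gamma_0;\R^n)$.
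\end{theorem}

Along a bounded sequence in $BD(\Omega)$, the traces on $\partial\Omega\setminus\Gamma_0$ may converge to a measure that charges $\Gamma_0$. The following truncation prevents this. For $\e\in(0,1)$ define
$$\eta_\e(t):=\min\{1,(2-\e\log t)^+\},\qquad \eta_\e(0):=1 .$$
This function is $1$-Lipschitz, equals $1$ for $t\le\exp(1/\e)$, and vanishes for $t\ge\exp(2/\e)$. It also satisfies
\begin{equation}\label{eta}
\min\{s,t\}\,|\eta_\e(s)-\eta_\e(t)|\le\e|s-t| .
\end{equation}

\begin{lemma}\label{lem:trunc}
For $u\in BD(\Omega)$ let $\varphi=\varphi[u]:=\sum_i\eta_\e(|u|_{B_i})\psi_i$. Then
$$\int_\Omega|u||\nabla\varphi|\,dx\le C\e\|u\|_{BD},$$
with $C$ independent of $u$ and $\e$. Moreover, $\varphi u\in BD(\Omega)$ and its trace is $\eta_\e(|u|)u$.
\end{lemma}

\begin{proof}
Write $m_i:=|u|_{B_i}$. For $i\sim j$ we have $\int_{B_i\cap B_j}|u|\le Cr_i^n\min\{m_i,m_j\}$. By \eqref{pou}, \eqref{eta}, \eqref{neigh}, and Lemma~\ref{lem:osc},
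$$\int_\Omega|u||\nabla\varphi|\,dx\le C\e\sum_{i\sim j}r_i^{n-1}|m_i-m_j|\le C\e\|u\|_{BD}.$$
Since $0\le\varphi\le1$, the measure $E(\varphi u)=\varphi Eu+u\odot\nabla\varphi$ is bounded.

Let $x\in\partial\Omega$ satisfy \eqref{leb}. If $\frac12B_i$ meets $B(x,r)$, then $B_i\subset B(x,2r)$. Therefore
$$\int_{\Omega\cap B(x,r)}\big|\varphi-\eta_\e(|u(x)|)\big|\,dy\le C\int_{\Omega\cap B(x,2r)}|u-u(x)|\,dy=o(r^n).$$
Together with \eqref{leb}, this identifies the trace of $\varphi u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Since $\mathcal G\le\mathcal F$, it suffices to show that $\mathcal G$ is lower semicontinuous and to construct recovery sequences.
\medskip

\noindent{\it Step 1.} On a sublevel set of $\mathcal G$ the variable $e$ is bounded in $L^2$, and the weak topology is metrisable on bounded sets. So it is enough to prove sequential lower semicontinuity. The elastic term is weakly lower semicontinuous. For the remaining terms we may assume $w=0$.

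Let $u_k\to u$ in $L^1$ and $e_k\wto e$ in $L^2$, with $\mathcal G(u_k,e_k)$ bounded. Let $(u_k,e_k,p_k)\in\mathcal A(0,\Gamma_0)$ be the associated triplets. Then $p_k$ is bounded in $M_b(\overline\Omega;\MD)$ and $u_k$ is bounded in $BD(\Omega)$. Passing to a subsequence, we may assume that $H(p_k-p_0)\wto\lambda$ weakly$^*$ in $M_b(\overline\Omega)$, where $\lambda(\overline\Omega)$ is the lower limit of the masses along the original sequence. In $\Omega$ we have $p_k\wto Eu-e$. Hence $\Div u=\tr e$ and, by (R1), $H(Eu-e-p_0)(\Omega)\le\lambda(\Omega)$. It remains to prove that
\begin{equation}\label{bdry}
u\cdot\nu=0\ \text{ on }\Gamma_0,\qquad \int_{\Gamma_0}H(-u\odot\nu)\,d\HH^{n-1}\le\lambda(\Gamma_0).
\end{equation}

Fix $\e\in(0,1)$. Let $\varphi_k:=\varphi[u_k]$ in $\Omega$ and $\varphi_k:=\eta_\e(|u_k|)$ on $\partial\Omega$, and define $\varphi$ in the same way from $u$. Then $\varphi_k\to\varphi$ pointwise in $\Omega$, so $\varphi_ku_k\to\varphi u$ in $L^1(\Omega;\R^n)$. By \eqref{green} and Lemma~\ref{lem:trunc},
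\begin{equation}\label{split}
E(\chi_\Omega\varphi_ku_k)=\alpha_k+\beta_k+\chi_\Omega\varphi_k(e_k+p_0)-\varphi_ku_k\odot\nu\,\HH^{n-1}\mres(\partial\Omega\setminus\Gamma_0)
\end{equation}
in $\R^n$, where $\alpha_k:=\chi_\Omega u_k\odot\nabla\varphi_k$ and $\beta_k:=\varphi_k(p_k-p_0)$.

Along a subsequence, all four terms on the right of \eqref{split} converge weakly$^*$. The limit $\alpha$ of $\alpha_k$ has mass at most $C\e$. The limit $\beta$ of $\beta_k$ is trace-free, and $H(\beta)\le\lambda$ by (R1). The third term converges weakly in $L^1(\R^n)$. The density of the fourth is bounded by $\exp(2/\e)$, so its limit is absolutely continuous with respect to $\HH^{n-1}\mres(\partial\Omega\setminus\Gamma_0)$. Thus the last two limits do not charge $\Gamma_0$.

The left-hand side of \eqref{split} converges to $E(\chi_\Omega\varphi u)$. Restricting the limit identity to $\Gamma_0$, we obtain
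$$-\eta_\e(|u|)\,u\odot\nu\,\HH^{n-1}\mres\Gamma_0=(\alpha+\beta)\mres\Gamma_0 .$$
Taking matrix traces gives $\int_{\Gamma_0}\eta_\e(|u|)|u\cdot\nu|\le C\e$. Letting $\e\to0$, we find $u\cdot\nu=0$ on $\Gamma_0$. It follows that $\alpha\mres\Gamma_0$ is trace-free for each $\e$, and the subadditivity of $H$ yields
$$\int_{\Gamma_0}\eta_\e(|u|)H(-u\odot\nu)\,d\HH^{n-1}\le\lambda(\Gamma_0)+C\e .$$
Letting $\e\to0$ proves \eqref{bdry}.
\medskip

\noindent{\it Step 2.} Let $\mathcal G(u,e)<\infty$, and let $(u,e,p)\in\mathcal A(w,\Gamma_0)$ be the associated triplet. Take $(u_k,e_k,p_k)$ from Theorem~\ref{thm:density}, or from Theorem~\ref{thm:smooth} when it applies. By \eqref{c2}, $p_k-p_0\wto p-p_0$ and
$$\limsup_{k\to\infty}\|p_k-p_0\|_{L^1}\le\|p^a-p_0\|_{L^1}+|p^s|(\overline\Omega)=|p-p_0|(\overline\Omega).$$
By (R2), $\int_\Omega H(p_k-p_0)\,dx\to H(p-p_0)(\overline\Omega)$. Since $e_k\to e$ strongly in $L^2$, we conclude that $\mathcal F(u_k,e_k)\to\mathcal G(u,e)$.
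\end{proof}

\section{A Lavrentiev Gap}

The following example shows that $W^{1,1}$ cannot in general be replaced by $W^{1,s}$, $s>1$, in Theorem~\ref{thm:density}. It also shows that $\HH^{n-1}(\Sigma)=0$ is not sufficient in Theorem~\ref{thm:smooth}. We write $(x,y)$ for points of $\R^2$.

\begin{theorem}\label{thm:gap}
Let $\Omega=(-3,4)\times(0,1)$, $w(x,y)=(1-y)\mathbf e_2$ on $\overline\Omega$, and $p_0=0$. For any $Q$ and $H$ as above there is a relatively open set $\Gamma_0\subset\partial\Omega$, with $\HH^1(\Sigma)=0$, such that
$$\inf\mathcal F<\inf\big\{\mathcal F(u,e):\ u\in W^{1,s}(\Omega;\R^2)\text{ for some }s>1\big\}.$$
\end{theorem}

\begin{proof}
Kahane \cite{Ka} constructed a probability measure $\mu$, supported on a compact Lebesgue-null set $K\subset[0,1]$, whose distribution function $G$ is continuous and satisfies
$$|G(x+h)+G(x-h)-2G(x)|\le Ch\quad\text{for }x\in\R,\ h>0 .$$
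Repeated bisection gives two standard consequences. On every interval $I$, the function $G$ differs from its affine interpolant by at most $C|I|$. Also, $\mu(I)\le C|I|(1+|\log|I||)$.

Fix an integer $J\ge2$. Let $S\subset(0,2)$ be the union of the intervals
\begin{equation}\label{int}
(a,a+j^{-3}2^{-j}),\qquad j\ge J,\quad a\in2^{-j}\mathbb Z,\quad [a,a+2^{-j})\cap K\ne\emptyset,
\end{equation}
and let $\Gamma_0:=(S\times\{0\})\cup((-3,4)\times\{1\})$. The intervals \eqref{int} accumulate only on $K$. Hence $\Sigma$ is contained in the union of $K\times\{0\}$ and a countable set.

Choose an even function $0\le\rho\in C_c^\infty(-2,2)$ with $\int\rho\,d\xi=\int\xi^2\rho\,d\xi=1$. Writing $\xi=(x-t)/y$, define
$$z(x,y):=\int_S\frac{\rho(\xi)}y\,(\xi,1)\,dt,\qquad \sigma(x,y):=\int_K\frac{\rho(\xi)}y\,(\xi,1)\otimes(\xi,1)\,d\mu(t).$$
For every smooth function $g$, the field $y^{-1}g(\xi)(\xi,1)$ is divergence-free in $\{y>0\}$. Thus $\Div z=0$ and $\Div\sigma=0$. In what follows $g_y:=y^{-1}g(\cdot/y)$, and all constants are independent of $J$.
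\medskip

\noindent{\it Step 1.} We show that $\inf\mathcal F\le C/J$. Each entry of $Dz(\cdot,y)$ has the form $\partial_x(\chi_S*g_y)$ for a fixed $g\in C_c^\infty(\R)$. For an interval $I$,
$$\|\partial_x(\chi_I*g_y)\|_{L^1(\R)}\le C\min\{1,|I|/y\}.$$
We sum this over the components of $S$. Since $t\mapsto\min\{1,t/y\}$ is nondecreasing and subadditive, the sum is bounded by the corresponding sum over the intervals \eqref{int}. There are at most $2^j+1$ of them for each $j$. Integrating in $y$, we get
$$\|Dz\|_{L^1(\Omega)}\le C\sum_{j\ge J}2^j\cdot j^{-3}2^{-j}\cdot j\le C/J .$$
Moreover, $0\le z_2\le1$, $\|z\|_{L^1(\Omega)}\le C|S|\le C/J$, and $z(\cdot,y)\to\chi_S\mathbf e_2$ in $L^1(\R;\R^2)$ as $y\to0$.

Hence $u:=(1-y)z$ belongs to $W^{1,1}$ and equals $w$ on $\Gamma_0$. We have $\Div u=-z_2$, so $\|\Div u\|_{L^2}^2+\|Du\|_{L^1}\le C/J$. With $e:=\frac12(\Div u)I$ we obtain $\mathcal F(u,e)\le C/J$.
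\medskip

\noindent{\it Step 2.} The bound on $\mu(I)$ gives $|\sigma|\le C(1+|\log y|)$, so $\sigma\in L^2(\Omega)$. The entries of the trace-free part $\sigma_D$ have the form $\mu*g_y$ with $\int g=0$. In the identity
$$(\mu*g_y)(x)=y^{-2}\int g'\Big(\frac{x-t}y\Big)G(t)\,dt$$
we may therefore subtract from $G$ its affine interpolant on $[x-2y,x+2y]$. This shows that $\sigma_D\in L^\infty(\Omega)$.

Let $\mathcal F(u,e)<\infty$, with $u\in W^{1,s}$ for some $s>1$, and let $p:=Eu-e$. Then $\sigma:Eu=\sigma:e+\sigma_D:p$ is integrable. Put $\ell:=2^{-j}$ with $j\ge J$. The field $\sigma$ vanishes near the vertical sides of $\Omega$, and $u$ vanishes on the top side. Integration by parts gives
\begin{equation}\label{ibp}
\int_{\Omega\cap\{y>\ell\}}\sigma:Eu\,dx\,dy=-\int_K\int_\R\rho(\xi)\,(\xi,1)\cdot u(t+\ell\xi,\ell)\,d\xi\,d\mu(t).
\end{equation}

For $t\in K$ let $R_t:=(t-2\ell,t+2\ell)\times(0,\ell)$. The trace and Poincar\'e inequalities give $\int_{\partial R_t}|u-u_{R_t}|\le C\int_{R_t}|Du|$. The base of $R_t$ contains an interval of length $j^{-3}\ell$ on which $u=\mathbf e_2$. Therefore $|u_{R_t}-\mathbf e_2|\le Cj^3\ell^{-1}\int_{R_t}|Du|$, and
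$$\int_{-2}^2|u(t+\ell\xi,\ell)-\mathbf e_2|\,d\xi\le Cj^3\ell^{-1}\int_{R_t}|Du|\,dx\,dy .$$
Integrate with respect to $\mu$ and use $\mu((x-2\ell,x+2\ell))\le Cj\ell$. The right-hand side of \eqref{ibp} then differs from $-1$ by at most
$$Cj^4\int_{\Omega\cap\{y<\ell\}}|Du|\,dx\,dy\le Cj^42^{-j(1-1/s)}\|Du\|_{L^s},$$
which tends to zero as $j\to\infty$. Thus $\int_\Omega\sigma:Eu=-1$, and
$$1\le\|\sigma\|_{L^2}\|e\|_{L^2}+\|\sigma_D\|_{L^\infty}\|p\|_{L^1}.$$
It follows that $\mathcal F(u,e)\ge c_0$, where $c_0>0$ does not depend on $J$ or $s$. Comparison with Step~1 for large $J$ proves the theorem.
\end{proof}

\end{document}
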